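\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Massive Tensor Multiplets in $N=1$ Supersymmetry\\[1ex]
without Two-Form Gauge Invariance}

\vskip 1cm
{\bf ABSTRACT}
\end{center}

\noindent
We determine all ghost-free actions for $n$ massive tensor multiplets,
coupled to vector and chiral multiplets, whose kinetic term is an analytic
function of the chiral multiplets and of the first spinor derivatives of the
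chiral spinor superfields. Two-form gauge invariance of this term is not
assumed. The general solution contains $n$ arbitrary functions in addition to
the known kinetic function of linear multiplets. We derive the dual action, in
which the massive vector multiplets have complex composite field strengths, and
compute the potential. Every non-trivial choice of the new functions leads to
superluminal propagation arbitrarily close to the vacuum. Within this class
causality therefore singles out the known action, and the gauge invariance of
its kinetic term is a consequence.

\vskip 0.5cm

\section{Introduction}

Type II compactifications with electric and magnetic fluxes have massive
two-forms in their four-dimensional spectrum \cite{LM,GL}. With $N=1$
supersymmetry such a field belongs to a chiral spinor superfield $\Phi_\alpha$
\cite{Siegel}. Its couplings to vector and chiral multiplets were worked out by
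Louis and Schulgin \cite{LS}, following a proposal in \cite{GL} (see also
\cite{DF}). Their action consists of a chiral mass term of St\"uckelberg type
and a kinetic term $K(L)$, which depends only on the gauge invariant linear
multiplet $L=\RE D^\alpha\Phi_\alpha$. They obtained it as the general solution
of a gauge invariant Ansatz and computed its potential and its dual. The
construction has been extended to curved superspace \cite{Kuzenko}, to
Freedman--Townsend interactions \cite{Theis} and to any number of tensors
\cite{LSw}. Non-Abelian tensor hierarchies have been formulated in superspace
\cite{BBLR,BK}, and the first-order deformations of the massless multiplets
have been classified \cite{Brandt}. Throughout this work the kinetic term has a
two-form gauge invariance, possibly a deformed one.

For a massive field this is an extra assumption. What consistency requires is
that the interactions add no degrees of freedom. For vector fields this weaker
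condition admits the generalized Proca theories \cite{Heisenberg,dRP}, and the
same question has been studied for two-forms \cite{HT}. Ghost-free derivative
interactions are also known for chiral and massless vector multiplets
\cite{KLO,FNOYY}. To our knowledge the question has not been addressed for
massive tensor multiplets.

Here we answer it for any number $n$ of tensor multiplets. We let the kinetic
function $K$ depend arbitrarily on $D_\alpha\Phi^I_\beta$ and on chiral
multiplets $N^i$. We find that the action is ghost-free if and only if, up to a
total derivative,
\begin{equation}\label{intro}
K=\underset{V}{\rm ext}\,\Big(2V_I\,\RE D\Phi^I
-2\varphi_I(V,N,\bar N)\,\IM D\Phi^I-U(V,N,\bar N)\Big)\ ,
\end{equation}
with arbitrary real functions $U$ and $\varphi_I$. The actions of \cite{LS,LSw}
have $\varphi_I=0$, so they are not the most general ghost-free ones. We give
the dual action and the potential for the whole family. We then show that a
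member of the family which is free of superluminal propagation is equivalent to
one with $\varphi_I=0$.

The analysis is classical, uses rigid supersymmetry and applies to a
neighbourhood of a supersymmetric vacuum. Degrees of freedom are counted for
the bosonic equations and for the fermionic equations linearized around bosonic
backgrounds. $D$-terms containing an undifferentiated $\Phi_\alpha$, such as
Freedman--Townsend or Born--Infeld couplings, lie outside the class we
consider.

The paper is arranged as follows. Section~2.1 introduces the multiplets, and
section~2.2 the action and the conditions for the absence of ghosts. These
conditions are solved in sections~2.3 and~2.4. In section~3.1 we dualize in
superfields and compute the potential. Section~3.2 treats the propagation of
wave fronts.

\section{The ghost-free action of massive antisymmetric tensors}

\subsection{The supermultiplets}

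We use the conventions of \cite{WB}, with $k,l,r$ denoting spatial indices. The
fields are $n$ chiral spinor superfields $\Phi^I_\alpha$, $n_V$ Abelian vector
multiplets with field strengths $W^A_\alpha$, and $n_c$ neutral chiral
multiplets $N^i$. The magnetic charges $m^A_I$ are taken to have rank $n$. The
mass term of \cite{LS,LSw}, supplemented by a superpotential $P$, is
\begin{equation}\label{Lm}
\cL_{\rm m}=\int d^2\theta\,\Big(\frac14 f_{AB}(N)\Psi^A\Psi^B+P(N)\Big)
+{\rm h.c.}\ ,\qquad
\Psi^A_\alpha=W^A_\alpha-2i\,m^A_I\Phi^I_\alpha\ .
\end{equation}
The electric charges $e_{AI}$ are contained in $f_{AB}$. Indeed, they obey
$e_{AI}m^A_J=e_{AJ}m^A_I$ \cite{LSw} and can therefore be written as
$e_{AI}=2c_{AB}m^B_I$ with $c$ real and symmetric. Up to a total derivative
their coupling is the result of the shift $f\to f+ic$.

We choose a basis with $m^A_I=\delta^A_I$, split $A=(I,x)$, and work in the
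unitary gauge $\Psi^I=-2i\Phi^I$, $\Psi^x=W^x$. Any action in this gauge can be
made St\"uckelberg invariant by substituting $\frac i2\Psi^I$ for $\Phi^I$,
although it need not have a limit $m\to0$.

The first spinor derivatives of $\Phi^I$ form $2\times2$ matrices
$(X^I)_\alpha{}^\beta=-2D_\alpha\Phi^{I\beta}$. We expand them in the
quaternion units $J_0=1$, $J_k=-i\sigma^k$, which obey
$J_kJ_l=-\delta_{kl}+\epsilon_{klr}J_r$:
\begin{equation}
X^I=X^I_\mu J_\mu=Z^I+\bG^I\cdot{\bf J}\ ,\qquad
Z^I=D^\alpha\Phi^I_\alpha=L^I+iL'^I\ .
\end{equation}
Real and imaginary parts of $X$ refer to the components $X_\mu$. The $Z^I$ are
Lorentz scalars and the $\bG^I$ are vectors of $SO(3,\mathbb C)$. Since
$D^2X=\bar D^2X=0$, both $L^I$ and $L'^I$ are linear multiplets, but only $L^I$
is invariant under the two-form gauge transformations.

We denote the lowest components by $z=C+iE$ and $\bG=\bu+i\bu'$. Here $\bu$ and
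$\bu'$ contain $B_{kl}$ and $B_{0k}$ respectively. Omitting fermions one has
$\Phi^\beta=-\frac12\theta^\alpha X_\alpha{}^\beta(x+i\theta\sigma\bar\theta)$,
so the superfield $X$ has the expansion
\begin{equation}\label{Xexp}
X+\theta\sigma^m\bar\theta\,H_m-\frac14\theta\theta\bar\theta\bar\theta\,\Box X\ ,
\qquad H^m=2i\sigma^{nm}\partial_nX\ .
\end{equation}
Explicitly,
\begin{equation}\label{H}
H^0=J_k\partial_kX\ ,\qquad
H^k=-J_k\dot X-i\epsilon_{klr}J_r\partial_lX\ .
\end{equation}
The scalar part of $H^k$ is $(\dot\bG+i\,{\rm curl}\,\bG)_k$. We write $h_m$
for the real part of the scalar part of $H_m$. It is the dual field strength of
$B_{mn}$, with $h_k=(\dot\bu-{\rm curl}\,\bu')_k$.

\subsection{The action and its constraints}

The Lagrangians we study are
\begin{equation}\label{action}
\cL=-\int d^2\theta d^2\bar\theta\,K(X,\bar X,N,\bar N)+\cL_{\rm m}\ ,
\end{equation}
where $K$ is real, Lorentz invariant and analytic near $X=N=0$. If $D_\alpha$,
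$\Phi_\alpha$ and $N$ are given the weights $\frac12$, $-\frac12$ and $0$,
these are all $D$-terms of two-derivative order in which $\Phi_\alpha$ is
always differentiated. The free theory is taken to be the standard one,
\begin{equation}\label{free}
K=\frac12\kappa_{IJ}L^IL^J-g_{i\bar\jmath}N^i\bar N^j
+\text{cubic and higher terms}\ ,
\end{equation}
with $\kappa$, $g$ and $\RE f(0)$ positive definite and $\partial_iP(0)=0$. The
origin is then a supersymmetric vacuum.

Let $K''$ be the real Hessian of $K$ with respect to $X$, viewed as a bilinear
form, and let $K_i'(\xi)$ be the derivative of $\partial_iK$ in the direction
$\xi$. Inserting \eqref{Xexp} and integrating by parts gives the bosonic
kinetic terms
\begin{equation}\label{comp}
\begin{split}
\cL_{\rm kin}=&-\frac14K''(\partial_mX,\partial^mX)+\frac14K''(H_m,H^m)
+K_{i\bar\jmath}\big(\partial_mN^i\partial^m\bar N^j-F^i\bar F^j\big)\\
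&+\frac i2\big(K'_i(H^m)\,\partial_mN^i
-K'_{\bar\imath}(H^m)\,\partial_m\bar N^i\big)\ .
\end{split}
\end{equation}
The bosonic part of $\cL_{\rm m}$ contains no derivatives of $X$. By \eqref{H}
no term multiplies $\dot X$ by the velocity of another field, and the terms
quadratic in $\dot X$ are $\frac14\cH(\dot X,\dot X)$ with
\begin{equation}\label{Hess}
\cH(\xi,\eta)=\sum_{\mu=0}^3K''(J_\mu\xi,J_\mu\eta)\ .
\end{equation}

In the free theory the velocities of $\zeta^I=\IM X^I=(E^I,\bu'^I)$ do not
appear. This gives $4n$ commuting primary constraints. Their conservation
yields $4n$ secondary constraints, which determine $\zeta^I$ and leave the $4n$
bosonic degrees of freedom of $n$ massive multiplets. We call \eqref{action}
\emph{ghost-free} if this structure persists in a neighbourhood of the vacuum,
that is, if
\begin{itemize}
\item[(i)] $\cH$ has rank $4n$, and
\item[(ii)] the Poisson brackets among the resulting $4n$ primary constraints
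vanish on the primary constraint surface.
\end{itemize}
If (i) fails, primary constraints are lost. If (ii) fails, conservation of some
of them fixes Lagrange multipliers instead of producing secondary constraints.
This is the criterion used for multi-field Proca theories \cite{EGMS}. In
section~3.1 we verify that its solutions do have the free number of degrees of
freedom.

Some functions $K$ contribute only total derivatives. Let $\omega(z,\bar N)$ be
holomorphic in its arguments and average over unit vectors ${\bf n}$:
\begin{equation}\label{null}
K_\omega=\big\langle\,\omega(Z+i{\bf n}\cdot\bG,\bar N)\,\big\rangle_{\bf n}
=\omega(Z,\bar N)-\frac16\,\omega_{IJ}\,\bG^I\cdot\bG^J+O(\bG^4)\ .
\end{equation}
This function is rotation invariant and holomorphic in $\bG$, hence Lorentz
invariant. The combination
$Z^I+i{\bf n}\cdot\bG^I=\frac12{\rm tr}\,X^I(1-{\bf n}\cdot\boldsymbol\sigma)$
involves a matrix of rank one. It therefore has the form
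$s^\alpha D_\alpha(t_\beta\Phi^{I\beta})$ with constant commuting spinors
$s,t$. The nilpotent operator $s^\alpha D_\alpha$ annihilates all arguments of
$\omega$. Hence $D^2K_\omega=0$, and the $D$-term of $K_\omega$ is a total
derivative. The same holds for a linear multiplet times a holomorphic function
of $N$. Adding such terms is a canonical transformation and does not affect (i)
or (ii).

\subsection{Dependence on the antisymmetric tensor}

We first show that a ghost-free $K$ is independent of $\bG$, up to terms
$\RE K_\omega$. Lorentz invariance gives
\begin{equation}
K=K_0+\RE\big(\beta_{IJ}\,\bG^I\cdot\bG^J\big)+O(\bG^3)\ ,
\end{equation}
where $K_0$ and $\beta_{IJ}$ depend on $z,\bar z,N,\bar N$. The main step is to
prove
\begin{equation}\label{beta}
\frac{\partial\beta_{IJ}}{\partial\bar z^K}=0\ ,\qquad
\frac{\partial\beta_{IJ}}{\partial N^i}=0\ ,\qquad
\frac{\partial\beta_{IJ}}{\partial z^K}\ \text{ totally symmetric}\ .
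\end{equation}
These equations hold for $\RE K_\omega$, and they are preserved by constant
linear transformations of the $\Phi^I$.

Fix a point with $\bG=0$ near the vacuum and measure the fields from it. By
subtracting a term $\RE K_\omega$ we arrange that $\beta$ and
$\partial\beta/\partial\bar N$ vanish there. Then $\cH$ consists of four copies
of $K_0''$, so $K_0''$ has rank $n$ by (i). Its kernel is close to
$i\mathbb R^n$, and a $GL(n,\mathbb C)$ transformation makes it equal to
$i\mathbb R^n$. Up to total derivatives the quadratic part of $K$ is now again
of the form \eqref{free}, and the kernel of $\cH$ consists of the directions
$\zeta$.

When a symmetric matrix is perturbed without raising its rank, the leading
perturbation vanishes on its kernel. Put
$d^I_\mu=\partial/\partial\zeta^I_\mu$. Evaluating \eqref{Hess} on the pairs
$(i,i)$ and $(i,iJ_k)$, placed in the slots $I$ and $J$, we find that the cubic
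part $K_3$ of $K$ is annihilated by
\begin{equation}\label{Delta}
\Delta^{IJ}=\sum_\mu d^I_\mu d^J_\mu\ ,\qquad
\Delta_k^{IJ}=d^I_0d^J_k-d^I_kd^J_0-\epsilon_{klr}\,d^I_ld^J_r\ .
\end{equation}
The terms of $K_3$ which contain $\bG$ are
\begin{equation}
\RE\Big[\big(\alpha_{K,IJ}z^K+\alpha'_{K,IJ}\bar z^K+\alpha_{i,IJ}N^i\big)
\,\bG^I\cdot\bG^J+\lambda_{IJK}\,\bG^I\cdot(\bG^J\times\bG^K)\Big]\ ,
\end{equation}
with $\lambda$ totally antisymmetric. The condition $\Delta_k^{IJ}K_3=0$ reads
\begin{equation}
(\alpha-\alpha')_{I,JK}-(\alpha-\alpha')_{J,IK}=6\lambda_{IJK}\ .
\end{equation}
The left hand side has no totally antisymmetric part. Thus $\lambda=0$, and
$\alpha-\alpha'$ is totally symmetric. We remove $\alpha-\alpha'$ by a term
$\RE K_\omega$ with cubic $\omega$. In terms of the complex bilinear form
$q(\xi,\eta)=3\xi_0\eta_0-\xi_k\eta_k$, what remains is
\begin{equation}\label{K3}
K_3=\RE\big(\rho_{IJ}\,q(X^I,X^J)\big)+K_3^0(z,\bar z,N,\bar N)\ ,\qquad
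\rho_{IJ}=\rho_{K,IJ}C^K+\rho_{i,IJ}N^i\ ,
\end{equation}
where $\rho_K=-2\alpha'_K$ and $\rho_i=-\alpha_i$. The operator $\Delta^{IJ}$
annihilates the first term. Hence $\Delta^{IJ}K_3=0$ says that $K_3^0$ is at
most linear in the $E^I$.

To prove \eqref{beta} it remains to show that $\rho=0$, and for this we use
(ii). We suppress the symmetric index pair $IJ$. The function $\bar Nq(X,X)$ is
of the form \eqref{null}, so its Lagrangian \eqref{comp} is a total derivative
for every $\bar N$. This gives the identity
\begin{equation}
q(H_m,H^m)-q(\partial_mX,\partial^mX)=-2i\,\partial_m\,q(X,H^m)\ .
\end{equation}
With its help the first term of \eqref{K3} contributes, after a partial
integration,
\begin{equation}\label{L3}
\begin{split}
\cL_3&=\RE\Big[\cJ_m\,q(X,H^m)-\rho_K\,\partial_mC^K\,q(X,\partial^mX)\Big]\ ,\\
\cJ_m&=\rho_K\big(h^K_m+i\partial_mC^K\big)+2i\rho_i\,\partial_mN^i\ .
\end{split}
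\end{equation}
The current $\cJ_m$ does not contain $\dot\zeta$. Let $\pi$ denote canonical
momenta. Smeared with real quaternions $\varepsilon^I({\bf x})$, the primary
constraints to second order in the fields are therefore
\begin{equation}\label{constr}
\int d^3x\,\Big[\pi_\zeta(\varepsilon)
+\RE\big(\cJ_k\,q(X,iJ_k\varepsilon)\big)
-\RE\big(\rho_K\dot C^K\,q(X,i\varepsilon)\big)-\Theta(\varepsilon)\Big]\ .
\end{equation}
Here $\dot C$ and $h_k$ are to be replaced by $2\kappa^{-1}\pi_C$ and
$2\kappa^{-1}\pi_{u_k}$, which commute with $\pi_\zeta$. The term $\Theta$ comes
from $K_3^0$. By \eqref{comp} it is built from $\dot C$, $h_k$, $\partial_kN$
and the derivatives $\partial_E\partial_CK^0_3$,
$\partial_E\partial_NK_3^0$ and their conjugates. Since $K_3^0$ is at most
linear in $E$, it does not depend on $\zeta$.

To first order in the fields, the bracket of two constraints \eqref{constr} is
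the antisymmetrized $\zeta$-derivative of their quadratic terms. The third term
drops out because $q$ is symmetric. Up to a sign the result is
\begin{equation}
\int d^3x\ \RE\cJ_{k,IJ}\,
\Big(q(\varepsilon_1^I,J_k\varepsilon_2^J)
-q(\varepsilon_2^I,J_k\varepsilon_1^J)\Big)\ .
\end{equation}
Now $q(J_l,J_k)-q(1,J_kJ_l)=2\delta_{kl}$, so (ii) requires $\RE\cJ_k=0$. On
the primary constraint surface $h_k$, $\partial_kC$ and the complex
$\partial_kN$ are arbitrary. They multiply $\RE\rho_K$, $\IM\rho_K$ and
$\rho_i$ respectively, and thus $\rho=0$. Since the base point was arbitrary,
this proves \eqref{beta}.

By \eqref{beta} and the Poincar\'e lemma, $\beta_{IJ}=-\frac16\omega_{IJ}$ for a
holomorphic $\omega(z,\bar N)$ which starts at cubic order. After subtracting
$\RE K_\omega$ we have $\beta=0$. Suppose that $K$ still depends on $\bG$, and
let $K_d$ be its lowest term in $\bG,\bar\bG$, of degree $d\geq3$. At fixed
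$z,N$ we normalize the kernel of $K_0''$ as before. The leading perturbation of
$\cH$ has degree $d-2$ and involves only the derivatives of $K_d$ with respect
to $\bG,\bar\bG$. Hence \eqref{Delta} gives
\begin{equation}\label{high}
d^I_kd^J_k\,K_d=0\ ,\qquad \epsilon_{klr}\,d^I_ld^J_r\,K_d=0\ ,\qquad
d^I_k=i\big(\partial^I_k-\bar\partial^I_k\big)\ ,
\end{equation}
with $\partial^I_k=\partial/\partial G^I_k$.

The polynomial $K_d$ is invariant under the complexified Lorentz group, which
rotates $\bG$ and $\bar\bG$ independently. The operators annihilating it thus
form a representation of this group, and \eqref{high} splits into irreducible
parts. The $({\bf3},{\bf3})$ parts of the two equations are the parts of
$\partial^I_k\bar\partial^J_lK_d=0$ symmetric and antisymmetric in $IJ$.
Therefore $K_d=\RE R(\bG)$ with $R$ holomorphic. The $({\bf3},{\bf1})$ part
gives $\epsilon_{klr}\partial^I_l\partial^J_rR=0$. The singlet part gives
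$\RE\partial^I_k\partial^J_kR=0$, and hence $\partial^I_k\partial^J_kR=0$
because $d>2$. The coefficients of $R$ are thus symmetric and traceless in
their vector indices. An $SO(3)$ invariant tensor of this kind vanishes, so
$K_d=0$. By analyticity $K=K_0(Z,\bar Z,N,\bar N)$.

\subsection{The general ghost-free action}

For $K=K_0$ condition (i) states that the Hessian with respect to
$(L^I,L'^I)$ has rank $n$. For one tensor multiplet this is the homogeneous
Monge--Amp\`ere equation $K_{LL}K_{L'L'}=K_{LL'}^2$, which is classically
solved by envelopes. The same method works for any $n$. Since $K_{LL}$ is
invertible near the vacuum, we can form the Legendre transform
\begin{equation}
\hat K(V,L',N,\bar N)=\underset{L}{\rm ext}\,\big(2V_IL^I-K\big)\ ,\qquad
\hat K_{L'L'}=-K_{L'L'}+K_{L'L}K_{LL}^{-1}K_{LL'}\ .
\end{equation}
The rank is $n$ precisely when $\hat K_{L'L'}=0$, that is, when
$\hat K=U+2\varphi_IL'^I$ with $U$ and $\varphi_I$ independent of $L'$.
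Transforming back we obtain
\begin{equation}\label{result}
K=\underset{V}{\rm ext}\,\Big(\cV_IZ^I+\bar\cV_I\bar Z^I-U(V,N,\bar N)\Big)\ ,
\qquad \cV_I=V_I+i\varphi_I(V,N,\bar N)\ ,
\end{equation}
which is \eqref{intro}. The normalization \eqref{free} means that
$U=2(\kappa^{-1})^{IJ}V_IV_J+g_{i\bar\jmath}N^i\bar N^j+\ldots$ and that
$\varphi_I$ starts at quadratic order.

We still have to check (ii). Write
$\varphi_J^I=\partial\varphi_J/\partial V_I$. The extremum in \eqref{result} is
determined by $2C^I-2\varphi^I_JE^J=\partial U/\partial V_I$, so $V$ is constant
along the vector fields
\begin{equation}
n_J=\frac{\partial}{\partial E^J}+\varphi^I_J\frac{\partial}{\partial C^I}\ .
\end{equation}
These span the kernel of $K''$, and
$n_J\partial_iK=-2\partial_i\varphi_J$. From \eqref{comp} we read off the
primary constraints
\begin{equation}
\begin{split}
&\pi_{E^J}+\varphi^I_J\,\pi_{C^I}=0\ ,\\
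&\pi_{\bu'^J}+\varphi^I_J\,\pi_{\bu^I}
+i\big(\partial_i\varphi_J\nabla N^i
-\partial_{\bar\imath}\varphi_J\nabla\bar N^i\big)=0\ .
\end{split}
\end{equation}
They contain neither $\bG$ nor $\pi_N$, and they depend on $z$ only through
$V$. The first set generates the flows $n_J$, which preserve $V$. All brackets
therefore vanish.

This establishes our main result. \emph{The action \eqref{action},
\eqref{free} is ghost-free if and only if $K$ has the form \eqref{result} up to
a total derivative. Beyond their leading terms, $U$ and the $n$ functions
$\varphi_I$ are arbitrary.} For $\varphi_I=0$ one recovers the kinetic function
$K(L,N,\bar N)$. A simple new solution, with $U=V^2$ and
$\varphi=\frac12\eta V^2$, is
\begin{equation}\label{example}
K=\frac{L^2}{1+\eta L'}\ .
\end{equation}

\section{Duality and causality}

\subsection{The dual action and the potential}

We dualize by means of a first order action, as in \cite{LR,LS}. Let us treat
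also $\Psi^x=-2i\Phi^x$ as unconstrained chiral spinors, introduce real
superfields $V_x$, and set $\cV_x=V_x$. Consider
\begin{equation}\label{first}
\cL=\int d^2\theta d^2\bar\theta\,
\big(U-\cV_AZ^A-\bar\cV_A\bar Z^A\big)+\cL_{\rm m}\ .
\end{equation}
The multipliers $V_x$ impose $\RE Z^x=0$. This is the Bianchi identity solved
by $\Psi^x=W^x$. Eliminating the $V_I$ then returns \eqref{action} with $K$
given by \eqref{result}.

Alternatively, put $W_\alpha(\cV)=-\frac14\bar D^2D_\alpha\cV$. A partial
integration turns the $D$-term $-\cV_AZ^A$ into the chiral integral of
$\frac i2W(\cV_A)\Psi^A$. The equation for $\Psi^A$ is then algebraic, with
solution
\begin{equation}\label{Psi}
\Psi^A_\alpha=-i(f^{-1})^{AB}\,W_\alpha(\cV_B)\ .
\end{equation}
Substituting it gives the dual action
\begin{equation}\label{dual}
\cL=\int d^2\theta d^2\bar\theta\,U
+\Big[\int d^2\theta\,\Big(\frac14(f^{-1})^{AB}\,W(\cV_A)W(\cV_B)+P\Big)
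+{\rm h.c.}\Big]\ .
\end{equation}
It contains $n$ massive vector multiplets and the magnetic duals of the $n_V-n$
massless ones. The new feature is that the field strengths are those of the
complex composite superfields $\cV_A$.

For the component form we write $V_I$ as $T_I+\bar T_I$ plus a multiplet in the
Wess--Zumino gauge, with $T_I$ chiral. Let $v_{Am}$, $v_{Amn}$ and $D_A$ be the
gauge fields, their field strengths and their auxiliary fields. We collect the
chiral multiplets into $y^a=(T_I,N^i)$, with auxiliary fields $F^a$, and define
\begin{equation}
p^a_m=\big(\partial_mT_I+\tfrac i2v_{Im}\,,\ \partial_mN^i\big)\ ,\qquad
Y^{a\bar b}=F^a\bar F^b-p^a_m\,\bar p^{\,bm}\ .
\end{equation}
We denote derivatives with respect to $V_A$ by upper indices. The Taylor
expansion of any function $\Xi(V_I,N,\bar N)$ has the bosonic components
\begin{equation}
\Xi\big|_{\theta\sigma^m\bar\theta}
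=i\big(\Xi_ap^a_m-\Xi_{\bar a}\bar p^a_m\big)\ ,\qquad
\Xi\big|_{\theta\theta\bar\theta\bar\theta}
=\frac14\Box\Xi+\frac12\Xi^AD_A+\Xi_{a\bar b}Y^{a\bar b}\ .
\end{equation}
We regard $\cV$ as a vector in $\mathbb C^{n_V}$ and put
$\tau^A=\partial\cV/\partial V_A$. The auxiliary field and the field strength
in $W(\cV)$ are then
\begin{equation}\label{DF}
\cD=\tau^AD_A+2\cV_{a\bar b}Y^{a\bar b}\ ,\qquad
\cF_{mn}=\tau^Av_{Amn}+2i\cV_{a\bar b}\big(p^a_m\bar p^b_n-p^a_n\bar p^b_m\big)\ .
\end{equation}
In terms of the real bilinear form
$\langle\xi,\eta\rangle=\RE\big((f^{-1})^{AB}\xi_A\eta_B\big)$ the bosonic
Lagrangian is
\begin{equation}\label{dualcomp}
\begin{split}
\cL&=\frac12U^AD_A+U_{a\bar b}Y^{a\bar b}+2\RE(P_iF^i)
+\frac12\langle\cD,\cD\rangle+\cL_\cF\ ,\\
\cL_\cF&=-\frac14\langle\cF_{mn},\cF^{mn}\rangle
-\frac18\epsilon^{mnpq}\langle\cF_{mn},i\cF_{pq}\rangle\ .
\end{split}
\end{equation}

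Since $\langle i\xi,i\xi\rangle=-\langle\xi,\xi\rangle$, this form has
signature $(n_V,n_V)$. The matrix $\gamma^{AB}=\langle\tau^A,\tau^B\rangle$
equals $\RE(f^{-1})$ at the vacuum and is positive definite nearby. The
orthogonal complement of the $\tau^A$ is consequently \emph{negative} definite.
We choose a basis $\nu^s$ of it with
$\langle\nu^s,\nu^t\rangle=-\delta^{st}$. Let $\gamma_{AB}$ be the inverse of
$\gamma^{AB}$. We define hermitian matrices $S^s_{a\bar b}$ and
$\hat g_{a\bar b}$ by their contractions with an arbitrary hermitian $Y$,
\begin{equation}\label{S}
S^s(Y)=\langle\nu^s,\cV_{a\bar b}Y^{a\bar b}\rangle\ ,\qquad
\hat g(Y)=U_{a\bar b}Y^{a\bar b}
-U^A\gamma_{AB}\langle\tau^B,\cV_{a\bar b}Y^{a\bar b}\rangle\ .
\end{equation}
The part of $\cV_{a\bar b}Y^{a\bar b}$ along the $\tau^A$ can be absorbed into
$D_A$. Eliminating $D_A$ then leaves
\begin{equation}\label{reduced}
\cL=\hat g(Y)-2\sum_sS^s(Y)^2+2\RE(P_iF^i)
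-\frac18\gamma_{AB}U^AU^B+\cL_\cF\ .
\end{equation}

We can now count degrees of freedom. Near the vacuum $\hat g$ is positive, and
the $F^a$ are fixed algebraically by the implicit function theorem. What
remains is a gauge invariant function of $y$, $p_m$ and $v_{mn}$. By continuity
its Hessian with respect to $\dot y^a$ and $\dot v_{Ak}$ is positive definite.
The only constraints are thus those of the $n_V$ gauge symmetries, and
$2n_V+2(n+n_c)$ bosonic degrees of freedom propagate, as in the free theory.
The terms of \eqref{dual} bilinear in the fermions contain at most one
derivative of a fermion. Their kinetic matrix stays invertible near the vacuum,
so the number of fermionic modes is unchanged as well.

Setting $p_m=v_{mn}=0$ in \eqref{reduced} gives the potential
\begin{equation}\label{potential}
V_{\rm pot}=\frac18\gamma_{AB}U^AU^B
-\underset{F}{\rm ext}\,\Big(\hat g_{a\bar b}F^a\bar F^b
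-2\sum_s\big(S^s_{a\bar b}F^a\bar F^b\big)^2+2\RE(P_iF^i)\Big)\ .
\end{equation}
The extremum is taken on the branch through the vacuum. For $P=0$ only the
first term survives. If in addition $\varphi_I=0$, then $U^I=2C^I$, $U^x=0$ and
$\gamma^{AB}=\RE(f^{-1})^{AB}$, so that
\begin{equation}
V_{\rm pot}=\frac12\big(\RE f+\IM f\,(\RE f)^{-1}\,\IM f\big)_{IJ}\,C^IC^J\ .
\end{equation}
After the shift $f\to f+ic$ this is the potential of \cite{LS,LSw}, including
the term which in the tensor formulation is not generated by an auxiliary
field.

For $\varphi_I\neq0$ the potential need not be quadratic in $C^I$. Take the
example \eqref{example} with $n_V=1$, $n_c=0$ and $f=1$. Then
$\gamma=1-\eta^2V^2$ and $D=-V/\gamma$. Equation \eqref{Psi} gives $z=-\cD$,
and hence $C=V/\gamma$. We find
\begin{equation}
V_{\rm pot}=\frac{V^2}{2(1-\eta^2V^2)}
=\frac{\sqrt{1+4\eta^2C^2}-1}{4\eta^2}\ .
\end{equation}

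\subsection{Propagation of wave fronts}

The quartic term in \eqref{reduced} has a definite sign. For a single scalar
this sign is known to cause superluminal propagation \cite{AADNR}. We now show
by the method of characteristics \cite{VZ} that the vector and auxiliary fields
can never compensate for it. The two formulations are related by the local maps
of section~3.1, so we may use the dual one.

Any sufficiently small values of $y$, $p_m$ and $v_{mn}$ at a point occur in a
local solution. Indeed, in the temporal gauge the field equations are analytic
and can be solved for the second time derivatives. The Gauss law is linear in
the momenta and has analytic solutions with prescribed values at a point. The
Cauchy--Kovalevskaya theorem then applies.

The principal symbol in such a background is the quadratic form obtained by
expanding \eqref{reduced} to second order in
\begin{equation}
\delta p^a_m=k_m\delta y^a\ ,\qquad
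\delta v_{Amn}=k_m\delta v_{An}-k_n\delta v_{Am}\ ,\qquad \delta F^a\ ,
\end{equation}
and eliminating $\delta F^a$. Define
$w^s_m=S^s_{a\bar b}\,\delta y^a\,\bar p^b_m$. Then
\begin{equation}
\delta S^s(Y)=2\RE\big(S^s_{a\bar b}\,\delta F^a\bar F^b-k\cdot w^s\big)\ .
\end{equation}
By \eqref{DF} the second variation of $\cF_{mn}$ vanishes. Its first variation
is $k_m\delta\mathcal A_n-k_n\delta\mathcal A_m$ with
\begin{equation}
\delta\mathcal A_m=\tau^A\delta v_{Am}
+2i\cV_{a\bar b}\big(\delta y^a\bar p^b_m-p^a_m\delta\bar y^b\big)
=\tau^A\delta v'_{Am}+4\sum_s\nu^s\,\IM w^s_m\ .
\end{equation}
In the last step we absorbed the part along the $\tau^A$ into $\delta v$. The
$\epsilon$-term of $\cL_\cF$ does not contribute, since it contains $k$ twice.
The $\delta v'_A$ therefore decouple and have the Maxwell symbol with kinetic
matrix $\gamma^{AB}$. For the remaining variables we obtain
\begin{equation}\label{symbol}
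\begin{split}
Q={}&g_{a\bar b}\big(\delta F^a\delta\bar F^b-k^2\,\delta y^a\delta\bar y^b\big)\\
&-8\sum_s\Big[\Big(\RE\big(S^s_{a\bar b}\,\delta F^a\bar F^b-k\cdot w^s\big)\Big)^2
+\big(\IM k\cdot w^s\big)^2-k^2\big(\IM w^s\big)^2\Big]\ ,
\end{split}
\end{equation}
where $g=\hat g-4\sum_sS^s(Y)S^s$ is positive near the vacuum. There the part
quadratic in $\delta F$ is also positive. Eliminating $\delta F$ thus amounts
to minimizing over it, and we call the result $Q_{\rm eff}(k)$.

If all $S^s$ vanish, the characteristics lie on the light cone. Suppose instead
that some $S^s$ is non-zero at a point $y$ near the vacuum. Choose a vector $b$
with $S^s_{a\bar c}\bar b^c\neq0$, and a background with
$p^a_m=\varepsilon b^a\delta^0_m$ and $v_{mn}=0$ at this point. Let
$k_m=(1,\sigma{\bf n})$ with ${\bf n}$ a unit vector. For $\sigma=0$ and small
$\varepsilon$ the form $Q_{\rm eff}$ is positive definite. For $\sigma=1$ we
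have $k^2=0$, and hence
\begin{equation}
Q_{\rm eff}\ \leq\ Q\big|_{\delta F=0}\ =\ -8\sum_s|k\cdot w^s|^2\ ,
\end{equation}
which is negative for suitable $\delta y$. The smallest eigenvalue of
$Q_{\rm eff}$ therefore passes through zero at some $0<\sigma<1$. The
corresponding wave front moves with speed $1/\sigma>1$. In the example
\eqref{example}, at $V=0$ and with $p_m=\frac12\dot V\delta^0_m$, equation
\eqref{symbol} gives for real $\delta y$
\begin{equation}
\frac1{\sigma^2}=\frac{2-\eta^2\dot V^2}{2-3\eta^2\dot V^2}\ .
\end{equation}

Causality thus requires $S^s=0$ throughout a neighbourhood of the vacuum. By
\eqref{S} this means that $\cV_{a\bar b}Y^{a\bar b}$ lies in the real span of
the $\tau^A$. This vector is purely imaginary, with components
$i\varphi_{I\,a\bar b}Y^{a\bar b}$. On the other hand the real part of
$c_A\tau^A$ has components $c_A$. So the vector must vanish, and
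$\varphi_{I\,a\bar b}=0$. Since $\varphi_I$ depends on $T_J$ only through
$V_J=T_J+\bar T_J$, we get
\begin{equation}
\frac{\partial^2\varphi_I}{\partial V_J\partial V_K}
=\frac{\partial^2\varphi_I}{\partial V_J\partial\bar N^i}
=\frac{\partial^2\varphi_I}{\partial N^i\partial\bar N^j}=0\ .
\end{equation}
As $\varphi_I$ is real and has no linear term, it is the real part of a
holomorphic function of $N$. Its contribution $-2\varphi_IL'^I$ to $K$ is then a
total derivative. If these equations do not hold identically, analyticity
implies that they fail at points arbitrarily close to the vacuum.

We have arrived at our second result. \emph{A ghost-free action
\eqref{action}, \eqref{free} has no superluminal wave fronts near the vacuum if
and only if $K=K(L,N,\bar N)$ up to a total derivative.} In particular the
remaining solutions of \eqref{result} are not the standard theory written in
other variables, since a local change of variables does not move wave fronts.

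To summarize, we allowed the kinetic term of $n$ massive tensor multiplets to
be an arbitrary analytic function of $D_\alpha\Phi^I_\beta$ and of chiral
multiplets. Absence of ghosts removes the dependence on the antisymmetric
tensor and imposes a Monge--Amp\`ere condition, whose general solution is
\eqref{result}. The resulting theories have the dual description \eqref{dual}
and the potential \eqref{potential}, and they contain the actions of
\cite{LS,LSw} as the special case $\varphi_I=0$. That case, with $K$ allowed to
depend on the chiral multiplets, is exactly the causal one.

\end{document}
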